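# Matrix Extension with Symmetry in Several Variables and Its Application to Filter Banks and Wavelets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P$ be an $r\times s$ matrix of Laurent polynomials in $d$ variables that has orthonormal rows on the torus and is symmetric under a crystallographic group. We ask whether $P$ can be completed to a square paraunitary matrix with the same group of symmetries. Han and Zhuang settled this problem for $d=1$. We give a positive answer in every dimension and for every crystallographic group, provided that enough rows of suitable symmetry types are missing. The number required does not depend on the degree $N$ of $P$. The completion is a cascade of boundedly many elementary factors, and its degree is $O(N^{1+\varepsilon})$ when enough rows are missing. As an application, every multiresolution analysis with symmetric compactly supported orthonormal scaling functions has symmetric compactly supported orthonormal wavelets, if the number of generators may be enlarged. For a single scaling function and the dilation $mI_d$, the minimal number $m^d-1$ suffices once $m$ exceeds an absolute constant, whatever the dimension and the group.

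## 1. Introduction and Main Results

Matrix extension is the step that turns an orthogonal low-pass filter into a filter bank, and an orthonormal scaling function into a wavelet basis. In image processing the filters depend on several variables, and one wants them to respect the reflections and rotations of a lattice. We begin with notation that covers all such symmetries.

Let $\mathbb F$ be $\mathbb R$ or $\mathbb C$. Let $\Gamma$ be a crystallographic group, that is, a group of affine maps of $\mathbb R^d$ whose translations form $\mathbb Z^d$ and whose linear parts form a finite group $G\subset GL_d(\mathbb Z)$. Fix a $G$-invariant Euclidean norm $\|\cdot\|_2$ on $\mathbb R^d$. Let $|\cdot|$ be the norm on $\mathbb R^d$ whose unit ball is the Voronoi cell of $\mathbb Z^d$ for $\|\cdot\|_2$. It is $G$-invariant and has two further properties:

- $|t-v|\le1$ whenever $v$ is a lattice point nearest to $t$ for $\|\cdot\|_2$;
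- $|v|\ge2$ for all $v\in\mathbb Z^d\setminus\{0\}$.

A *symmetry pattern* is a Hilbert space $V=\bigoplus_{x\in X}V_x$ over $\mathbb F$ with a unitary action of $\Gamma$ such that $\gamma V_x=V_{\gamma x}$. Here $X\subset\mathbb R^d$ is a $\Gamma$-invariant set of *centers*, finite modulo $\mathbb Z^d$, and the *fibers* $V_x$ are finite-dimensional. The *size* of $V$ is $\sum_{x\in X/\mathbb Z^d}\dim V_x$.

A *filter* $A:V\to Y$ between patterns is an operator that commutes with translations and whose nonzero blocks $V_x\to Y_y$ have bounded *displacement* $y-x$. The largest $|y-x|$ that occurs is $\deg A$. A filter is *symmetric* if it commutes with $\Gamma$.

If $Y$ and $V$ have sizes $r$ and $s$, then in orthonormal bases of the fibers a filter is simply an $r\times s$ matrix $A(z)=\sum_jA_jz^j$ of Laurent polynomials. Its adjoint is $A^*(z)=\sum_j\overline{A_j}^{T}z^{-j}$, and $\deg A$ measures its coefficient support. For $\Gamma=\{x\mapsto\pm x+j\}$ on the line, with every basis vector even or odd about its center, symmetric filters are the matrices with compatible symmetry of [6].

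We write $V\cong V'$ if there is a symmetric unitary filter $V\to V'$. We say that $W$ *contains* $Z$ if there is a symmetric isometric filter $Z\to W$. Finally, put
$$\mathcal N=\{v\in\mathbb Z^d:|v|\le3\},\qquad \mathcal N^+=\mathcal N\cup\{\infty\},\qquad \widehat Y=Y\otimes\mathbb F^{\mathcal N^+}.$$
The pattern $\widehat Y$ has the centers of $Y$, and $G$ permutes $\mathcal N^+$, fixing the extra symbol $\infty$. Comparing volumes gives $\#\mathcal N\le4^d$.

The *matrix extension problem with symmetry* is the following. Given a symmetric filter $P:V\to Y$ with $PP^*=I$, find a symmetric unitary filter $P_e:V\to Y\oplus W$ whose first rows are $P$. An obvious necessary condition is $V\cong Y\oplus W$. Our main result says that this condition is sufficient when $W$ is large.

**Theorem 1.** *Let $0<\varepsilon\le1$ and $Y=Y_1\oplus\dots\oplus Y_q$, where $Y_i$ has size $r_i$. Let $V\cong Y\oplus W$, and suppose that for each $i$ the pattern $W$ contains a direct sum of at least $50dr_i/\varepsilon$ copies of $\widehat Y_i$. Let $P:V\to Y$ be a symmetric filter with $PP^*=I$ and $\deg P\le N$, where $N\ge2$. Then there is a filter $P_e:V\to Y\oplus W$ such that*

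1. $[I,\mathbf 0]P_e=P$;
2. $P_e$ *is paraunitary:* $P_eP_e^*=I$ *and* $P_e^*P_e=I$;
3. $P_e$ *is symmetric;*
4. $\deg P_e\le CN^{(1+\varepsilon)^q}$, *where $C$ is independent of $P$ and $N$.*

One may always take $q=1$. Splitting $Y$ makes the size requirement independent of the number of given rows (Lemma 3.1).

The extension has a cascade structure. For symmetric isometries $a,b$ with the same domain and target and with $a^*b=0$, define the *elementary* filter
$$R_{a,b}(\theta)=I+(\cos\theta-1)(aa^*+bb^*)+\sin\theta\,(ba^*-ab^*),\qquad\theta\in\mathbb R .$$
It is symmetric and unitary, its adjoint is $R_{a,b}(-\theta)$, and $R_{a,b}(\pi/2)a=b$.

**Theorem 2.** *Let $Y,W,V$ be as in Theorem 1, and fix a symmetric unitary filter $\Theta:V\to Y\oplus W$. There is an integer $J$, depending only on $d,\varepsilon,r_1,\dots,r_q$, with the following property. A filter $P:V\to Y$ is symmetric and satisfies $PP^*=I$ if and only if*
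$$P=[I,\mathbf 0]\,R_J\cdots R_1\Theta$$
*for some elementary filters $R_1,\dots,R_J$ on $Y\oplus W$.*

In one variable, extension without symmetry is treated in [11, 18], and extension of one real row with symmetry in [14]. Han and Zhuang [6] proved the general univariate theorem, with no size condition and with exact control of the support. Zhuang [19] treated the biorthogonal case. These proofs remove the leading and trailing coefficients one step at a time, and they do not carry over to supports that are polytopes.

In several variables, invertible completions exist by the Quillen–Suslin theorem for Laurent polynomials [17], but they need not be paraunitary. Smooth unitary completions, reviewed in [3], do not give compact support. Explicit formulas are known for special symmetric dyadic masks in dimension at most three [8]. Lai [10] proposed a construction without symmetry in which the number of generators depends on the support. For general symmetry groups, Krivoshein [9] constructs dual frames and frame-like systems, and [12, 15] develop symmetric and crystallographic multiresolution analysis. We know of no published theorem giving paraunitary polynomial extensions with general symmetry in several variables.

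Several ideas in the proof have classical sources. Joining two unit vectors through a third comes from Witt's extension theorem. The general position step is modeled on Bass's cancellation theorem [2]. Correcting an approximate solution of a quadratic equation along orthogonal directions is in the spirit of Nash [13] and Günther [7]. The use of Skoda's theorem [16] for Bézout identities goes back to Brownawell [4]. The rank argument in Theorem 4 is the polynomial method for sets with few distances [1]. Sums of squares for strictly positive trigonometric polynomials are studied in [5]; we need a symmetric version with a fixed number of terms.

This paper makes three contributions. First, it solves the extension problem with symmetry in a range of sizes independent of the degree, for all dimensions and groups. Second, it controls the support almost linearly. Third, it produces symmetric compactly supported orthonormal wavelets from every symmetric compactly supported orthonormal multiresolution analysis (Theorems 3 and 4).

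The size hypothesis is a real limitation, and our constants are crude. In particular, we do not decide whether the minimal number of symmetric wavelets can always be attained for small dilations such as $2I_d$.

Section 2 presents the construction, Section 3 gives the applications, and Section 4 proves Theorems 1 and 2.

## 2. An Algorithm for Matrix Extension with Symmetry

For a filter $A$, the filter $\gamma A\gamma^{-1}$ depends only on the linear part $E$ of $\gamma$, and we denote it by $E\cdot A$. This action of $G$ respects products and adjoints. A family $(A_v)_{v\in\mathcal N^+}$ is *equivariant* if $E\cdot A_v=A_{Ev}$. The operator norm $\|A\|$ is the maximum of $\|A(z)\|$ on $\mathbb T^d$. Positive constants $C,c$ may depend on the patterns, on $\varepsilon$ and on the fixed embeddings, but never on $P$ or $N$.

We describe the case $q=1$. Let $r$ be the size of $Y$, and set
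$$\sigma=\lceil7d/\varepsilon\rceil,\qquad k=6r\sigma,\qquad\text{so that}\quad k+2\le50dr/\varepsilon .$$
Identify $V$ with $Y\oplus W$ by $\Theta$. Let $e:Y\to V$ be the inclusion, and put $u=P^*$. We need a symmetric unitary $U$ with $Ue=u$, for then $P_e=U^*$ is an extension.

The copies of $\widehat Y$ in $W$ provide isometries
$$\iota_{l,v}:Y\to V,\qquad 0\le l\le k+1,\quad v\in\mathcal N^+ .$$
They are equivariant in $v$, and their ranges are orthogonal to one another and to the range of $e$. The $l$*th copy* is the sum of the ranges of the $\iota_{l,v}$ over $v$. Write $K_v=[\iota_{1,v},\dots,\iota_{k,v}]:Y^k\to V$.

**Algorithm 1.** Input $e$ and $u$.

1. *Initialization.* Find a product $U_0$ of elementary filters such that, for $u_0=U_0u$, every block $w_v=K_v^*u_0$ has a left inverse that is a filter.
2. *Orthogonalization.* From these left inverses, construct filters $p$ and $b_v$ that are orthogonal to both $e$ and $u_0$.
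3. *Normalization.* Find a symmetric combination $x$ of $p$ and the $b_v$ with $x^*x=I$.
4. *Finalization.* Output $U=U_0^*\,R_{x,u_0}(\pi/2)\,R_{e,x}(\pi/2)$.

We start with Step 3, since it is also used in Step 1.

### 2.1. Normalization

**Proposition 2.1.** *Let $F:Y\to Y$ and $p:Y\to V$ be symmetric filters, with $F$ self-adjoint, and let $(b_v)_{v\in\mathcal N^+}$ be an equivariant family of filters $Y\to V$. Assume that*
$$\tfrac12I\le F\le I,\qquad I\le b_\infty^*b_\infty\le\kappa I,\qquad p^*b_v=I\ \ (v\in\mathcal N),\qquad b_v^*b_{v'}=0\ \ (v\ne v').\tag{2.1}$$
*Then there are $\alpha>0$ and filters $g_v:Y\to Y$ such that*
$$x=\alpha p+\sum_{v\in\mathcal N^+}b_vg_v$$
*is symmetric and $x^*x=F$. Suppose moreover that the data have degrees at most $D\ge2$, and that $\kappa$ and their norms are at most $D^A$. Then one can achieve $\deg x\le C\kappa D\log D$, with $C$ depending also on $A$.*

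The idea is to cut the error of an approximate solution into tiles indexed by $\mathcal N$, and to correct different tiles in the orthogonal directions $b_v$. The new quadratic error then involves only differences of displacements within a single tile. Its support does not grow, so the iteration stays in a finite-dimensional space and converges to an exact polynomial solution.

Taking $b_v=\iota_{l,v}$ and $p=\sum_{v\in\mathcal N}\iota_{l,v}$ gives the following special case.

**(P)** Every symmetric filter $F$ on $Y$ with $\frac12I\le F\le I$ and $\deg F\le D$ equals $\xi^*\xi$, where $\xi$ is a symmetric filter with values in the $l$th copy and $\deg\xi\le CD\log D$.

### 2.2. Initialization

Put $e_l=\iota_{l,\infty}$. For $l=1,\dots,k$ in turn, we modify $u$ as follows. Let
$$\phi=\Big(I-\sum_{i=1}^le_ie_i^*\Big)u .$$
Let $\phi_2$ be the component of $\phi$ in copy $0$, and let $\phi_1=\phi-\phi_2$. By (P), choose symmetric $\xi_1$ in copy $0$ and $\xi_2$ in copy $k+1$ with $\xi_i^*\xi_i=I-\frac14\phi_i^*\phi_i$.

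Since $\xi_i^*\phi_i=0$, the four filters $\frac12\phi_i\pm\xi_i$ are symmetric isometries. Call them $x_1,\dots,x_4$. They are orthogonal to $e_1,\dots,e_l$ and their sum is $\phi$. Hence
$$I=\sum_{i=1}^l(u^*e_i)(e_i^*u)+\sum_{j=1}^4x_j^*u .\tag{2.2}$$
Replace $u$ by $R(\theta)^*u$, where
$$R(\theta)=R_{e_l,x_1}(\theta_1)\cdots R_{e_l,x_4}(\theta_4)$$
and $\theta$ is chosen in Section 4.2. This leaves $e_i^*u$ unchanged for $i<l$.

After these $k$ steps, put $f_l=(\#\mathcal N)^{-1/2}\sum_{v\in\mathcal N}\iota_{l,v}$. The symmetric isometries $f_1,\dots,f_k,e_1,\dots,e_k$ have orthogonal ranges. Apply a constant rotation $O\in SO(2k)$ to these $2k$ copies of $Y$. By Givens factorization, this is a product of $k(2k-1)$ elementary filters. Let $U_0$ be the product of all the transformations applied to $u$.

By (P), the degrees of all the filters in this construction are at most
$$D:=CN(\log N)^k,$$
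whatever the angles. We take $C$ so large that $D\ge2$.

**Proposition 2.2.** *The angles and $O$ can be chosen so that the blocks $w_v=K_v^*U_0u$ have an equivariant family of left inverses $L_v$, with*
$$\deg L_v\le CD,\qquad\|L_v\|\le D^C,\qquad w_\infty^*w_\infty\ge\tau I,\quad\text{where }\tau=cD^{-2\varepsilon/5}\le1 .$$

### 2.3. Orthogonalization

We first improve $L_\infty$. Put $S=I-w_\infty^*w_\infty$, so that $0\le S\le(1-\tau)I$. Replace $L_\infty$ by
$$\sum_{j=0}^{n-1}S^jw_\infty^*+S^nL_\infty,\qquad n=\lceil C\tau^{-1}\log D\rceil .$$
This is again a symmetric left inverse of $w_\infty$. Its norm is at most $\tau^{-1/2}+1$, and its degree is at most $C\tau^{-1}D\log D$.

The filter $c_v=K_vL_v^*$ satisfies $u_0^*c_v=I$. Define
$$b_v=\iota_{0,v}-c_vu_0^*\iota_{0,v}\quad(v\in\mathcal N^+),\qquad p=(I-c_\infty u_0^*)\sum_{v\in\mathcal N}\iota_{0,v}.\tag{2.3}$$
These filters are annihilated by $u_0^*$. They take values in $W$, so they are also annihilated by $e^*$.

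The filter $b_v$ takes values in the sum of the ranges of $\iota_{0,v}$ and $K_v$, and these sums are orthogonal for different $v$. It follows that (2.1) holds with $F=I$ and $\kappa=C/\tau$. Proposition 2.1 gives a symmetric $x$ with
$$x^*x=I,\qquad e^*x=0,\qquad u_0^*x=0 .$$
Step 4 therefore makes sense, and it yields $Ue=U_0^*u_0=u$.

## 3. Application to Filter Banks and Orthonormal Multiwavelets with Symmetry

We first reduce the hypothesis of Theorem 1 to a count. For a pattern $V$, put $n(V)=\sum_{x\in X/\Gamma}\dim V_x$. Let $f(V)$ be the part of this sum that comes from centers with trivial stabilizer.

**Lemma 3.1.** *If $f(V)\ge n(Y)+50d(4^d+1)\#G$, then there is a pattern $W$ for which Theorem 1 applies with $\varepsilon=1$.*

*Proof.* Let $\mathrm{Reg}=\ell^2(\Gamma)$, with $\delta_\gamma$ centered at $\gamma x$ for some chosen $x$. Changing $x$ moves the centers by bounded amounts, so it gives an isomorphic pattern.

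A pattern whose centers form one orbit $\Gamma x$ is determined by the representation of the finite stabilizer $\Gamma_x$ on its fiber at $x$. The pattern $\mathrm{Reg}$ corresponds to the regular representation. Every representation of dimension $j$ is a summand of $j$ copies of the regular one. Hence, for some patterns $V'$ and $Y'$,
$$V\cong\mathrm{Reg}^{f(V)}\oplus V',\qquad \mathrm{Reg}^{n(Y)}\cong Y\oplus Y' .$$
Thus $V\cong Y\oplus W$ with $W=Y'\oplus V'\oplus\mathrm{Reg}^{f(V)-n(Y)}$.

Split $Y$ into patterns $Y_i$ having one orbit and an irreducible fiber. Each $Y_i$ is a summand of $\mathrm{Reg}$. Therefore $r_i\le\#G$, and $\mathrm{Reg}^{4^d+1}$ contains $\widehat Y_i$. ∎

Let $M$ be an integer matrix whose eigenvalues all exceed $1$ in modulus, with $M\Gamma M^{-1}\subset\Gamma$. The group $\Gamma$ acts on $L_2(\mathbb R^d)$ by $\varphi\mapsto\varphi\circ\gamma^{-1}$.

We say that a closed invariant subspace has a *symmetric compactly supported orthonormal basis* if it is a pattern whose fibers consist of compactly supported functions. Orthonormal bases of the fibers then give finitely many generators, whose integer shifts form an orthonormal basis and are permuted by $\Gamma$ up to unitary maps of the fibers.

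Let $\mathcal V_0$ be such a space, of size $r$. Put $\mathcal V_n=\{\varphi(M^n\cdot):\varphi\in\mathcal V_0\}$, and assume that these spaces form a multiresolution analysis. Then $\mathcal V_n$ is a pattern of size $s_n=r|\det M|^n$, with centers $M^{-n}X$. For $l<n$ the inclusion $\mathcal V_l\to\mathcal V_n$ is a symmetric isometry. It is a filter because the supports are compact.

**Theorem 3.** *There is $n_0$, depending only on $\Gamma$, $M$ and the symmetry pattern of $\mathcal V_0$, such that $\mathcal V_n\ominus\mathcal V_l$ has a symmetric compactly supported orthonormal basis whenever $n\ge n_0$ and $0\le l<n$. In particular, the multiresolution analysis has symmetric compactly supported orthonormal wavelets*

- *for the dilation $M$, with $r(|\det M|-1)|\det M|^{n_0-1}$ generators;*
- *for each dilation $M^n$ with $n\ge n_0$, with the minimal number $r(|\det M|^n-1)$ of generators.*

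*Proof.* The points with nontrivial stabilizer form a closed null set in $\mathbb R^d/\mathbb Z^d$. Since $M^{-n}\to0$, each coset $M^{-n}(x+\mathbb Z^d)$ becomes equidistributed modulo $\mathbb Z^d$. So centers with nontrivial stabilizer contribute $o(s_n)$ to the size of $\mathcal V_n$.

A free orbit consists of $\#G$ classes modulo $\mathbb Z^d$. Thus both $f(\mathcal V_n)$ and $n(\mathcal V_n)$ equal $(1+o(1))s_n/\#G$. As $|\det M|\ge2$,
$$f(\mathcal V_n)-\max_{l<n}n(\mathcal V_l)\to\infty .$$
For large $n$, apply Lemma 3.1 and Theorem 1 to the orthogonal projection $P:\mathcal V_n\to\mathcal V_l$. The filter $P_e^*$ maps $W$ onto $\mathcal V_n\ominus\mathcal V_l$. It maps each fiber to finite combinations of compactly supported functions.

The dilates of this space by powers of $M^{n-l}$ form an orthogonal decomposition of $L_2(\mathbb R^d)$. Take $(l,n)=(n_0-1,n_0)$ for the first assertion and $l=0$ for the second. ∎

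The linear-phase setting of [6] has the following multivariate form.

**Corollary 3.2.** *Let $G=\{I,-I\}$ and $|\det M|\ge300\,d\,4^d$. Then $\mathcal V_1\ominus\mathcal V_0$ has $r(|\det M|-1)$ compactly supported orthonormal generators, each of which is symmetric or antisymmetric about a point.*

*Proof.* Exactly $2^d$ classes modulo $\mathbb Z^d$ have nontrivial stabilizer. Hence $f(\mathcal V_1)\ge r(|\det M|-2^d)/2$, while $n(\mathcal V_0)\le r$. So Lemma 3.1 applies. In the resulting pattern $W$, move each free orbit to a center of reflection, as in the proof of that lemma. Then diagonalize the reflection on each fiber. ∎

For scalar filters and isotropic dilations, the threshold depends on neither $d$ nor $G$. Let $\Lambda$ be a $G$-invariant coset of $\mathbb Z^d$; this allows any admissible symmetry center. Take $\Gamma=\mathbb Z^d\rtimes G$, acting on $\Lambda$ by $w\mapsto Ew+mj$. A *symmetric orthogonal low-pass filter* is a finitely supported $G$-invariant sequence $a:\Lambda\to\mathbb F$ whose $m\mathbb Z^d$-shifts are orthonormal.

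**Theorem 4.** *Let $0<\varepsilon\le1$, and let $m\ge3000/\varepsilon$ be an integer. Let $a$ be a symmetric orthogonal low-pass filter supported in $|w|\le N$, where $N\ge2$. Then there are $m^d-1$ high-pass filters, supported in $|w|\le CN^{1+\varepsilon}$, whose $m\mathbb Z^d$-shifts form a symmetry pattern and complete the shifts of $a$ to an orthonormal basis of $\ell^2(\Lambda)$.*

*If $\Lambda=\mathbb Z^d$, this basis can be written $(a_j)_{j\in\mathbb Z^d}$, with $a_0=a$ and*
$$a_{Ej+mi}(Ew+mi)=a_j(w)\qquad(E\in G,\ i\in\mathbb Z^d).$$

*Proof.* Let $Y=\ell^2(\mathbb Z^d)$. Let $V=\ell^2(\Lambda)$, with $\delta_w$ centered at $w/m$, and define $P^*\delta_j=a(\cdot-mj)$. Put
$$h=\lceil275/\varepsilon\rceil,\qquad B=\{w\in\Lambda:|w|\le2h+1\},$$
and choose $w_0\in\Lambda$ with $|w_0|\le1$. If $\Lambda=\mathbb Z^d$, this forces $w_0=0$.

*The set $B$ has many orbits.* Suppose that $\|w\|_2^2$ takes $\nu+1$ values on $B$. Let $t_1,\dots,t_\nu$ be those different from $\|w_0\|_2^2$, and put
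$$\pi(x)=\prod_{i=1}^\nu\big(\|w_0+x\|_2^2-t_i\big).$$
The set $A=\{j\in\mathbb Z^d:|j|\le h\}$ meets every class modulo $h\mathbb Z^d$, so $\#A\ge h^d$.

The matrix $(\pi(j-j'))_{j,j'\in A}$ has nonzero diagonal. Since $w_0+j-j'\in B$, an off-diagonal entry can be nonzero only if $\|w_0+j-j'\|_2=\|w_0\|_2$. This equality forces $\langle j-j',w_0\rangle<0$. So the matrix is triangular in a suitable order, and hence invertible. Its columns are values of polynomials in $j$ of degree at most $2\nu$. Therefore
$$h^d\le\binom{d+2\nu}{d}\le\big(\mathrm e\,(1+2\nu/d)\big)^d,$$
where $\mathrm e=\exp(1)$. This gives $\nu\ge50d/\varepsilon$. Thus $B$ has at least $50d/\varepsilon$ orbits besides $\mathcal O=Gw_0$.

*Each further orbit gives a copy of $\widehat Y$.* Let $\mathcal N'=\{v\in\mathbb Z^d:|v|\le4\}$. Twice a shortest nonzero lattice vector lies in $\mathcal N'\setminus\mathcal N$. Sending $\delta_\infty$ to the normalized indicator of $\mathcal N'\setminus\mathcal N$ therefore embeds $\mathbb F^{\mathcal N^+}$ equivariantly in $\mathbb F^{\mathcal N'}$.

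The points $w+(2h+2)v$, with $w\in B$ and $v\in\mathcal N'$, are distinct because $|w-w'|\le4h+2$. Their norms are at most $10h+9<m$, so they are also distinct modulo $m\mathbb Z^d$. Hence $Y\otimes\mathbb F^B\otimes\mathbb F^{\mathcal N'}$ is a summand of $V$. The normalized indicator of each orbit in $B$ gives a copy of $\widehat Y$.

Embed $Y$ itself by using the normalized indicator of $\mathcal O$ and $v=0$. Its complement is isomorphic to the pattern
$$W=\ell^2\big(\Lambda\setminus(\mathcal O+m\mathbb Z^d)\big)\ \oplus\ Y\otimes(\mathbb F^{\mathcal O}\ominus\mathbb F\mathbf 1),$$
which contains the copies from all the other orbits. Apply Theorem 1 with $q=1$. The high-pass filters are the images under $P_e^*$ of orthonormal bases of the fibers of $W$.

If $\Lambda=\mathbb Z^d$, then $\mathcal O=\{0\}$ and $Y\oplus W$ is identified with $\ell^2(\mathbb Z^d)$. Take $a_j=P_e^*\delta_j$. ∎

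## 4. Proofs of Theorems 1 and 2

Put $\Omega=(\mathbb C\setminus\{0\})^d$ and $\rho(z)=\prod_{i=1}^d\max(|z_i|,|z_i|^{-1})$. If $\deg A\le D$ with $D\ge2$, the exponents in $A(z)$ are $O(D)$. The maximum principle gives
$$\|A(z)\|\le\|A\|\,\rho(z)^{CD},\qquad z\in\Omega .\tag{4.1}$$
By Cauchy's estimates, $A(z)$ is Lipschitz with constant $CD\|A\|$ within distance $1/D$ of $\mathbb T^d$.

### 4.1. Proof of Proposition 2.1

Any given data satisfy the bounds in the proposition for a large enough $D$, so we prove the quantitative statement.

Write $A=\sum_tA^{[t]}$, where $A^{[t]}$ retains the blocks of displacement $t$, and put $\|A\|_1=\sum_t\|A^{[t]}\|$. This norm is submultiplicative and invariant under adjoints. Also $E\cdot A^{[t]}=(E\cdot A)^{[Et]}$. Since only $O(T^d)$ displacements have $|t|\le T$, the data have $\|\cdot\|_1$-norms at most $D^C$.

*An approximate solution.* Put
$$B=b_\infty^*b_\infty,\qquad H=p^*p-p^*b_\infty B^{-1}b_\infty^*p,$$
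$$\lambda=B^{-1/2}(F-\alpha^2H)^{1/2}-\alpha B^{-1}b_\infty^*p ,$$
where $\alpha$ is chosen below. The operator $\lambda$ commutes with $\Gamma$. We have
$$\alpha p+b_\infty\lambda=\alpha(I-b_\infty B^{-1}b_\infty^*)p+b_\infty B^{-1/2}(F-\alpha^2H)^{1/2}.$$
The two terms on the right are orthogonal, so
$$(\alpha p+b_\infty\lambda)^*(\alpha p+b_\infty\lambda)=\alpha^2H+(F-\alpha^2H)=F .$$

Consider the points within distance $c/(\kappa D)$ of $\mathbb T^d$. There the Hermitian part of $B(z)$ is at least $\frac12$, and that of $F(z)$ is at least $\frac38$. So $H(z)$ is holomorphic there, with norm at most $D^C$. Choose $\alpha=D^{-C}$ so that $\alpha^2\|H(z)\|\le\frac18$. The formula
$$S^{-1/2}=\frac1\pi\int_0^\infty t^{-1/2}(t+S)^{-1}\,dt$$
shows that $\lambda(z)$ is holomorphic on this neighborhood and bounded by $D^C$. Hence
$$\|\lambda^{[t]}\|\le D^C\exp\big(-c|t|/(\kappa D)\big).$$

Let $\beta=\max_{v\in\mathcal N}\|b_v^*b_v\|_1$, so that $0<\beta\le D^C$. Let $g_\infty$ be the truncation of $\lambda$ to $|t|\le C\kappa D\log D$. This is a symmetric filter. Put $x_0=\alpha p+b_\infty g_\infty$ and $h=F-x_0^*x_0$. If the truncation constant is large enough, then
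$$\|h\|_1\le\frac{\alpha^2}{2\beta}.\tag{4.2}$$
By (2.1), $x_0^*b_v=\alpha I$ for every $v\in\mathcal N$.

*The exact correction.* Fix $\eta>0$ such that no lattice vector satisfies $3<|v|\le3+\eta$. Put $T=\max(2D,\deg h)/\eta$. Let $\mathcal S$ be the finite-dimensional real space of self-adjoint symmetric filters on $Y$ of degree at most $(2+\eta)T$. It contains $h$.

Set $\chi_v(t)=1/j$ if $v$ is one of exactly $j$ lattice points nearest to $t/T$ for $\|\cdot\|_2$, and set $\chi_v(t)=0$ otherwise. Then $\chi_{Ev}(Et)=\chi_v(t)$. If $\chi_v(t)\ne0$, then $|t-Tv|\le T$. If in addition $|t|\le(2+\eta)T$, then $|v|\le3+\eta$, and so $v\in\mathcal N$.

For $g\in\mathcal S$ and $v\in\mathcal N$, define $g_v=\sum_t\chi_v(t)g^{[t]}$. Then
$$\sum_{v\in\mathcal N}g_v=g,\qquad\sum_{v\in\mathcal N}\|g_v\|_1=\|g\|_1,\qquad E\cdot g_v=g_{Ev}.$$
Put
$$Q(g)=\sum_{v\in\mathcal N}g_v^*b_v^*b_vg_v .$$
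This filter is self-adjoint and symmetric. The displacements of $g_v$ lie within $T$ of $Tv$, and those of $g_v^*$ lie within $T$ of $-Tv$. Thus $\deg Q(g)\le2T+2D\le(2+\eta)T$, which means that **$Q$ maps $\mathcal S$ into itself**. Moreover,
$$\|Q(g)\|_1\le\beta\|g\|_1^2,\qquad\|Q(g)-Q(g')\|_1\le\beta\big(\|g\|_1+\|g'\|_1\big)\|g-g'\|_1 .$$
By (4.2), the map $g\mapsto(h-Q(g))/(2\alpha)$ sends the ball $\|g\|_1\le\alpha/(2\beta)$ of $\mathcal S$ into itself, with Lipschitz constant $\frac12$. Let $g$ be its fixed point.

The filter $x=x_0+\sum_{v\in\mathcal N}b_vg_v$ is symmetric. Since the $b_v$ are mutually orthogonal,
$$x^*x=x_0^*x_0+\alpha(g+g^*)+Q(g)=F-h+2\alpha g+Q(g)=F .$$
Finally, $\deg x\le CT\le C\kappa D\log D$. ∎

### 4.2. Proof of Proposition 2.2

We use the following theorem of Skoda [16, Théorème 1].

> Let $\Omega\subset\mathbb C^d$ be pseudoconvex and let $\psi$ be plurisubharmonic on $\Omega$. Let $g=(g_1,\dots,g_n)$ be holomorphic, with $n>d$, and let $\mu>1$. If $\mathcal I=\int_\Omega|g|^{-2\mu d-2}\exp(-\psi)<\infty$, then there is a holomorphic $h=(h_1,\dots,h_n)$ with $\sum_i g_ih_i=1$ and $\int_\Omega|h|^2|g|^{-2\mu d}\exp(-\psi)\le\frac{\mu}{\mu-1}\mathcal I$.

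In this subsection $|\cdot|$ denotes the Hermitian norm on complex vectors. Integrals over $\Omega$ use Lebesgue measure. Integrals over the unit sphere $\mathbb S\subset\mathbb C^r$ use the invariant probability measure.

*Step 1: two averaging estimates.* Let $f(\theta)$ be a vector-valued trigonometric polynomial of degree at most one in each of four angles. Then
$$\operatorname{mean}_\theta|f|^{-1/3}\le C(\max|f|)^{-1/3}.\tag{4.3}$$
It suffices to prove this for scalar $f$. For one angle, $|f|$ is the modulus of a quadratic polynomial on the unit circle. Each linear factor satisfies $|aw+b|\ge\frac14(|a|+|b|)|w-\zeta|$ for $|w|=1$, with a suitable $\zeta$ on the circle. Since $|w-\zeta|^{-2/3}$ is integrable, (4.3) follows for one angle. For four angles, integrate one at a time, and after each integration set that angle equal to its value at a global maximum of $|f|$.

Next, let $\Pi$ select $k$ of the $2k$ coordinates. For $t\in\mathbb C^{2k}$ and $t'\in\mathbb C^k$,
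$$\operatorname{mean}_{O\in SO(2k)}|\Pi Ot-t'|^{-k/3}\le C|t|^{-k/3}.\tag{4.4}$$
Indeed, the real or the imaginary part of $t$ has norm at least $|t|/\sqrt2$. The image under $\Pi$ of the uniform measure on the real sphere $S^{2k-1}$ has bounded density in $\mathbb R^k$, and $k/3<k$.

*Step 2: choice of the angles.* Let $w^{(l)}$ be the column with blocks $e_1^*u,\dots,e_l^*u$ after the $l$th step of Section 2.2. We choose the angles so that
$$\int_\Omega\int_{\mathbb S}|w^{(l)}(z)y|^{-l/3}\rho(z)^{-\kappa_l}\,dy\,dz\le C\tag{4.5}$$
for some $\kappa_l\le CD$. For $l=0$, read the first factor as $1$ and take $\kappa_0=3$.

At step $l$, fix $(z,y)$ and regard $f(\theta)=w^{(l)}(z)y$ as a function of $\theta$. Its first $l-1$ blocks equal $w^{(l-1)}(z)y$ and do not depend on $\theta$. Its last block is $(e_l^*u)(z)y$ at $\theta=0$. It is $(x_j^*u)(z)y$ when $\theta_j=\pi/2$ and the other angles vanish. Here $u$ denotes the filter before this step.

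Applying (2.2) to $y$ and using (4.1), we get
$$1=|y|\le C\rho(z)^{CD}\max_\theta|f(\theta)| .$$
Since $|f(\theta)|\ge|w^{(l-1)}(z)y|$, estimate (4.3) gives
$$\operatorname{mean}_\theta|f(\theta)|^{-l/3}\le C\rho(z)^{CD}\,|w^{(l-1)}(z)y|^{-(l-1)/3}.$$
Take $\kappa_l=\kappa_{l-1}+CD$ and integrate over $(z,y)$. By Fubini's theorem, some $\theta$ satisfies (4.5).

*Step 3: choice of $O$.* Let $\widetilde w=[f_1,\dots,f_k,e_1,\dots,e_k]^*u$, taken just before the constant rotation. Then $|\widetilde w(z)y|\ge|w^{(k)}(z)y|$.

After the rotation, $w_\infty$ consists of the last $k$ blocks of $(O\otimes I)\widetilde w$. For $v\in\mathcal N$, the filter $w_v$ is $(\#\mathcal N)^{-1/2}$ times the first $k$ blocks, plus a term independent of $O$.

View $\widetilde w(z)y$ as $r$ vectors in $\mathbb C^{2k}$, and apply (4.4) to the longest of them. For every $v\in\mathcal N^+$ we obtain
$$\operatorname{mean}_O|w_v(z)y|^{-k/3}\le C|w^{(k)}(z)y|^{-k/3}.$$
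Integrate, and sum over $v$. Since $k/3=2r\sigma$, some $O$ satisfies
$$\int_\Omega\int_{\mathbb S}|w_v(z)y|^{-2r\sigma}\rho(z)^{-\kappa_k}\,dy\,dz\le C\qquad\text{for all }v\in\mathcal N^+ .$$

Let $g$ be the vector of $r\times r$ minors of $w_v$. By the Cauchy–Binet formula, $|g(z)|^2=\det\big(\overline{w_v(z)}^Tw_v(z)\big)$. Computing the volume of the ellipsoid $\{y:|w_v(z)y|\le1\}$ in polar coordinates gives
$$|g(z)|^{-2}=\int_{\mathbb S}|w_v(z)y|^{-2r}\,dy .$$
Jensen's inequality now yields
$$\int_\Omega|g|^{-2\sigma}\rho^{-\kappa_k}\le C.\tag{4.6}$$

*Step 4: the left inverses.* The domain $\Omega$ is pseudoconvex, $\log\rho$ is plurisubharmonic, and $g$ has at least $k>d$ entries. Apply Skoda's theorem with $\mu=(\sigma-1)/d>1$ and $\psi=\kappa_k\log\rho$. By (4.1), $|g|\le C\rho^{CD}$. We obtain a holomorphic $h$ with
$$\sum_i g_ih_i=1,\qquad\int_\Omega|h|^2\rho^{-\kappa'}\le C,$$
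for some $3\le\kappa'\le CD$.

Expand $h=\sum_j\widehat h_jz^j$ as a Laurent series. The last integral equals
$$\sum_j|\widehat h_j|^2\int_\Omega|z^j|^2\rho^{-\kappa'} .$$
The integral of a monomial here is infinite if some $|j_i|\ge\kappa'/2+1$. Otherwise it is at least $c(\kappa')^{-d}$, as one sees on the region $1\le|z_i|\le1+1/\kappa'$. So $h$ is a vector of Laurent polynomials with exponents $O(D)$ and coefficients at most $D^C$. If $\mathbb F=\mathbb R$, take the real parts of its coefficients.

Let $\Pi_i$ select the rows belonging to the minor $g_i$. Then
$$L_v=\sum_ih_i\operatorname{adj}(\Pi_iw_v)\,\Pi_i$$
is a left inverse of $w_v$, with $\deg L_v\le CD$ and $\|L_v\|\le D^C$. The family $(w_v)$ is equivariant. Replacing $L_v$ by $(\#G)^{-1}\sum_{E\in G}E^{-1}\cdot L_{Ev}$ therefore gives an equivariant family of left inverses with the same bounds.

*Step 5: the lower bound.* Take $v=\infty$ and $\zeta\in\mathbb T^d$, and put $\delta=|g(\zeta)|^2$. Then $\delta>0$ by the Bézout identity, and $\delta\le1$ because $\|w_\infty\|\le1$.

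On the ball of radius $c\delta/D$ about $\zeta$, we have $|g|^2\le2\delta$ and $\rho^{\kappa_k}\le C$. Hence (4.6) gives $\delta^{-\sigma}(\delta/D)^{2d}\le C$. Since $\sigma-2d\ge5d/\varepsilon$,
$$\delta\ge cD^{-2d/(\sigma-2d)}\ge cD^{-2\varepsilon/5}.$$
The eigenvalues of $(w_\infty^*w_\infty)(\zeta)$ lie in $[0,1]$ and have product $\delta$. So each of them is at least $\delta$. ∎

### 4.3. Completion of the proofs

Let $q=1$. By Section 2, Algorithm 1 produces a symmetric unitary $U$ with $Ue=u$. It is a product of $4k+k(2k-1)+2$ elementary filters.

The filters in (2.3) have degrees at most $C\tau^{-1}D\log D$ and norms at most $D^C$, and $\kappa=C/\tau$. Proposition 2.1 therefore gives
$$\deg x\le C\tau^{-2}D(\log D)^2\le CD^{1+4\varepsilon/5}(\log D)^2\le CN^{1+\varepsilon}.$$
All the other factors of $U$ have degree $O(D)$. Hence $\deg U\le CN^{1+\varepsilon}$.

For general $q$, put $u=\Theta P^*:Y\to Y\oplus W$. Apply the case just proved to the restriction of $u$ to $Y_1$, and call the resulting unitary $U_1$. Then $U_1^*u$ is the inclusion on $Y_1$. Being an isometry, it maps $Y_2\oplus\dots\oplus Y_q$ into $Y_2\oplus\dots\oplus Y_q\oplus W$.

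Repeat the construction in this smaller pattern, extending each elementary factor by the identity. After $q$ steps, $U_q^*\cdots U_1^*\Theta P^*$ is the inclusion of $Y$. Thus
$$P_e=U_q^*\cdots U_1^*\Theta$$
satisfies items 1–3 of Theorem 1. Each step replaces a degree bound $N'$ by $C(N')^{1+\varepsilon}$, which proves item 4.

The same formula expresses $P_e\Theta^*$ as a product of elementary filters, whose number depends only on $d,\varepsilon,r_1,\dots,r_q$. This proves the necessity in Theorem 2. The sufficiency holds because elementary filters are symmetric and unitary. ∎
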